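\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Determinant maps and Mercat's conjecture]{Determinant maps and Mercat's conjecture on sections of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas and Ortega that Mercat's conjecture in rank $2$ fails, for any number $h^0\geq 4$ of sections, on certain curves of maximal Clifford index lying on $K3$ surfaces of Picard number $2$. A single dimension count on a Grassmannian controls both the Clifford index of the curve and the vector bundle. We use neither Koszul cohomology nor the Green-Lazarsfeld theorem on the Clifford index of $K3$ sections.
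\end{abstract}

\maketitle

\section{Introduction}

The Clifford index $\Cliff(C)$ of a smooth complex curve $C$ of genus $g\geq 4$ records how close the special linear series on $C$ come to equality in Clifford's theorem. It is the minimum of
$$\Cliff(A):=\deg(A)-2h^0(C,A)+2=g+1-h^0(C,A)-h^1(C,A)$$
over the line bundles $A$ with $h^0(C,A)\geq 2$ and $h^1(C,A)\geq 2$. Its analogue for vector bundles is due to Lange and Newstead \cite{LN1}. For a bundle $E$ of rank $n$ they put
$$\gamma(E):=\mu(E)-\frac{2}{n}h^0(C,E)+2,$$
and $\Cliff_n(C)$ is the least value of $\gamma$ on semistable bundles of rank $n$ with $\mu(E)\leq g-1$ and $h^0(C,E)\geq 2n$. In this language, the conjecture of Mercat \cite{Me} reads
$$(M_n):\quad \Cliff_n(C)=\Cliff(C).$$
Statement $(M_2)$ is true for general curves, see \cite{BF}, and for curves generating the Picard group of a $K3$ surface, see \cite{FL} Theorem 1.1. Counterexamples with four sections were found in \cite{FO1}, and further ones in \cite{LN2}. Farkas and Ortega showed that the number of sections can be prescribed. Our purpose is to give a simple proof of their result, \cite{FO2} Theorem 1.1:

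\begin{theorem}[Farkas-Ortega]\label{main}
Let $p\geq 1$ and $a\geq 2p+3$ be integers. One can find a smooth $K3$ surface $S\subset \PP^{2p+2}$, with hyperplane class $H$, and a smooth curve $C\subset S$ of genus $2a+1$ with the following properties:
\begin{enumerate}
\item[(i)] $\Pic(S)=\ZZ\cdot C\oplus \ZZ\cdot H$, where $H^2=4p+2$ and $H\cdot C=2a+2p+1$.
\item[(ii)] $C$ carries a stable rank $2$ bundle $E$ with $\det(E)=\OO_C(H)$ and $h^0(C,E)=p+3$.
\item[(iii)] $\Cliff(C)=a$.
\end{enumerate}
Consequently $\gamma(E)=a-\frac{1}{2}<\Cliff(C)$, and $C$ violates $(M_2)$.
\end{theorem}

The proof in \cite{FO2} has two parts, which use different techniques. In the first, a syzygy of a hyperplane section is lifted to $S$, restricted to $C$, and turned into a vector bundle by a theorem of Aprodu and Nagel \cite{AN}. In the second, the theorem of Green and Lazarsfeld \cite{GL} and a lemma of Martens \cite{Ma} reduce (iii) to bounding a quadratic function on a region of $\Pic(S)$, and this is done case by case. The related examples in \cite{LN2} rest on a similar reduction and case analysis. So do those of Aprodu and Filimon \cite{AF}, who treat curves in $|nC|$ for $n\geq 2$ and count sections by means of Green's $H^0$ lemma.

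\vskip 3pt
We keep the surface and the bundle of \cite{FO2}, where it is already pointed out that $E$ is the restriction of a Lazarsfeld-Mukai bundle. Both parts of the argument are replaced by one observation. Suppose that a sheaf of rank $r$ has $h^0=r+s$, and that any $r$ linearly independent sections have non-zero wedge product. Then its determinant has $h^0\geq rs+1$, because the Grassmannian $G(r,r+s)$ has dimension $rs$. Every Lazarsfeld-Mukai bundle is filtered by sheaves of this kind. On our surface $H$ cannot be split into effective classes, while $C$ splits only as $H+(C-H)$, so these filtrations have at most two steps. This gives $h^0(C,A)\cdot h^1(C,A)\leq g$ for every line bundle $A$, hence (iii). It also shows that the wedge product of two independent sections of $E$ coming from $S$ is never zero, which leads to stability. Finally, the same count applied to $E$ itself gives the exact value of $h^0(C,E)$. The argument works for every smooth curve in $|C|$.

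Apart from basic facts such as Riemann-Roch, we quote three classical results: the existence of $K3$ surfaces with a given Picard lattice, Saint-Donat's criterion for very ampleness, and the upper bound for the gonality of a curve. They are stated at the beginning of Section \ref{bundles}.

\vskip 3pt
The dimension count is due, for bundles on curves, to Paranjape and Ramanan, see \cite{PR} Lemma 3.9. It is a standard tool in the study of $\Cliff_n(C)$, see \cite{LN1}, and it appears in the rank $3$ part of \cite{FO2}. The non-vanishing of wedge products for rank $2$ Lazarsfeld-Mukai bundles was exploited by Voisin \cite{V}. The idea that an unexpected linear series forces the class of the curve to split is Lazarsfeld's \cite{L}, and the class $C-H$ is used as a basis vector in \cite{AF}. Closest to Section \ref{clifford} is the work of Shatova \cite{Sh}, who proves that smooth sections of any $K3$ surface that is Brill-Noether general in the sense of Mukai are Brill-Noether general. Proposition \ref{bn} is a special case of her theorem. She starts from endomorphisms of Lazarsfeld-Mukai bundles and obtains filtrations obeying inequalities of the same shape as ours, by means of the Mukai pairing. Our filtration is defined directly in terms of sections, and we do not use her results.

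\section{Determinant maps and Lazarsfeld-Mukai bundles}\label{tools}

This section contains the dimension count and the filtration to which it will be applied. For a torsion free sheaf $\G$ of rank $r$ on a smooth projective variety $X$, we write $\det(\G):=(\wedge^r\G)^{\vee\vee}$ and
$$s(\G):=h^0(X,\G)-\rk(\G).$$
We call $\G$ \emph{critical} if $s(\G)>0$, but $s(\G')\leq 0$ for every subsheaf $\G'\subset \G$ of smaller rank.

\begin{lemma}\label{count}
Let $\G$ be a critical sheaf of rank $r$ and put $s:=s(\G)$. Then any $r$ linearly independent sections of $\G$ have non-zero wedge product in $H^0(X,\det(\G))$, and
$$h^0(X,\det(\G))\geq rs+1.$$
\end{lemma}

\begin{proof}
The subsheaf generated by $r$ independent sections has $h^0\geq r$. Since $\G$ is critical, this subsheaf has rank $r$, which is the first assertion. Thus the kernel of the determinant map
$$\wedge^r H^0(X,\G)\longrightarrow H^0(X,\det(\G))$$
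meets the affine cone over $G(r,r+s)$ only at the origin. That cone has dimension $rs+1$, so the kernel has codimension at least $rs+1$.
\end{proof}

Now let $D$ be a smooth irreducible curve on a $K3$ surface $S$, and let $A$ be a base point free line bundle on $D$ with $h^1(D,A)>0$. The kernel of the surjection $H^0(D,A)\otimes\OO_S\rightarrow A$ is a vector bundle without global sections. Its dual $\E_A$ is the \emph{Lazarsfeld-Mukai bundle} of $A$, see \cite{L}, \cite{Mu}. In particular $\Hom(\E_A,\OO_S)=0$. Dualizing gives
$$0\longrightarrow H^0(D,A)^{\vee}\otimes\OO_S\longrightarrow \E_A\longrightarrow K_D\otimes A^{\vee}\longrightarrow 0,$$
and this sequence is exact on global sections because $H^1(S,\OO_S)=0$. Hence $\E_A$ is globally generated away from the finitely many base points of $K_D\otimes A^{\vee}$, and
\begin{equation}\label{invariants}
\rk(\E_A)=h^0(D,A),\qquad s(\E_A)=h^1(D,A),\qquad \det(\E_A)=\OO_S(D).
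\end{equation}

\begin{lemma}\label{filtration}
The bundle $\E_A$ has a filtration whose successive quotients $\G_1,\ldots,\G_n$ are critical. The classes $c_1(\G_i)$ are effective and non-zero, and their sum is $D$.
\end{lemma}

\begin{proof}
We construct such a filtration, by induction on the rank $r$, for any torsion free sheaf $\G\neq 0$ on $S$ which is globally generated away from a finite set and has $\Hom(\G,\OO_S)=0$. Clearly $s(\G)\geq 0$. If $s(\G)=0$, the evaluation map $\OO_S^{\oplus r}\rightarrow \G$ is an isomorphism away from a finite set, so $\G^{\vee}\cong\OO_S^{\oplus r}$, which is excluded. Therefore $s(\G)>0$.

Among the subsheaves of $\G$ with $s>0$, choose one of least rank and let $\G_1$ be its saturation. Then $\G_1$ is critical, and $\G/\G_1$ is either zero or satisfies the same hypotheses as $\G$. This produces the filtration. The last assertion holds because $c_1$ is additive and $h^0(S,\det(\G_i))\geq 2$ by Lemma \ref{count}.
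\end{proof}

\section{Rank $2$ bundles on sections of elliptic $K3$ surfaces}\label{bundles}

Here we construct the surface, the curve and the bundle of Theorem \ref{main}. The following results will be used:
\begin{enumerate}
\item[(a)] Every even lattice of signature $(1,1)$ is the Picard lattice of a projective $K3$ surface, see \cite{Mo} Corollary 2.9.
\item[(b)] A primitive ample class $M$ with $M^2\geq 4$ on a $K3$ surface is very ample, unless there is an irreducible curve $D$ with $D^2=0$ and $D\cdot M\leq 2$, see \cite{SD}.
\item[(c)] Every smooth curve of genus $g$ has a pencil of degree at most $[\frac{g+3}{2}]$, see \cite{ACGH} Chapter V, Theorem 1.1.
\end{enumerate}

Given $p\geq 1$ and $a\geq 2p+3$, we put $e:=2a-2p-1\geq 2p+5$. By (a), there is a $K3$ surface $S$ with
$$\Pic(S)=\ZZ\cdot H\oplus\ZZ\cdot F,\qquad H^2=4p+2,\quad H\cdot F=e,\quad F^2=0.$$
By Riemann-Roch, a class of non-negative square is effective up to sign. After replacing $(H,F)$ by $(-H,-F)$ if necessary, we may assume that $H$ is effective.

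\begin{lemma}\label{lattice}
The class $F$ is effective. Neither $H$ nor $F$ is a sum of two or more non-zero effective classes, and the only such expression for $H+F$ has the two terms $H$ and $F$. Moreover, $H$ and $H+F$ are very ample.
\end{lemma}

\begin{proof}
We have $(xH+yF)^2=2x\bigl((2p+1)x+ey\bigr)$. The value $-2$ would require $x=\pm1$ and $e\mid 2p+2$, which is impossible. So $S$ has no curves of negative square, and every effective divisor is nef. Since $F^2=0$ and $H\cdot F>0$, the class $F$ is effective.

Let $D\equiv xH+yF$ be effective. From $D\cdot F\geq 0$ we get $x\geq 0$. If $x=0$, then $D\cdot H\geq 0$ gives $y\geq 0$. If $x=1$, then $D^2\geq 0$ gives $y\geq 0$, because $e>2p+1$. In a decomposition of $H$, $F$ or $H+F$ into effective classes, each term thus has $x\in\{0,1\}$ and therefore $y\geq 0$. This proves the statement on decompositions.

Let $M$ be $H$ or $H+F$. It is primitive and nef with $M^2\geq 6$, and it is ample by the Hodge index theorem. If $D$ is a curve as in (b), then $(M-D)^2>0$ and $(M-D)\cdot M>0$, so $M-D$ is effective and non-zero. This forces $M=H+F$ and $D\equiv F$. But then $D\cdot M=e>2$, a contradiction.
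\end{proof}

From now on, $C$ is any smooth curve in $|H+F|$. Then $C$ and $H$ form a basis of $\Pic(S)$, with $H\cdot C=2a+2p+1$ and $C^2=4a$, so $C$ has genus $g=2a+1$. An integral curve $D\subset S$ satisfies $H^1(S,\OO_S(-D))=0$, hence $h^0(S,D)=2+\frac{1}{2}D^2$. By Lemma \ref{lattice}, all members of $|F|$ and $|H|$ are integral, and we find
\begin{equation}\label{sections}
h^0(S,F)=2,\qquad h^0(S,H)=2p+3,\qquad h^0(S,C)=g+1.
\end{equation}
In particular $|H|$ embeds $S$ in $\PP^{2p+2}$. Since $H-C\equiv -F$ has $h^0=h^1=0$, restriction is an isomorphism
\begin{equation}\label{restriction}
H^0(S,\OO_S(H))\cong H^0(C,\OO_C(H)).
\end{equation}

The next proof uses the equality $\Cliff(C)=a$, which is established independently in Proposition \ref{bn}.

\begin{proposition}\label{bundle}
The curve $C$ carries a stable rank $2$ bundle $E$ with $\det(E)=\OO_C(H)$ and $h^0(C,E)=p+3$.
\end{proposition}

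\begin{proof}
For a line bundle $N$ on $C$ and an integer $2\leq k\leq a+1$, we have
\begin{equation}\label{degree}
h^0(C,N)\geq k\quad\Longrightarrow\quad \deg(N)\geq a+2k-2.
\end{equation}
If $h^1(C,N)\geq 2$, this follows from $\Cliff(N)\geq a$. Otherwise, Riemann-Roch gives $\deg(N)\geq 2a+k-1\geq a+2k-2$.

Choose a smooth curve $\Gamma\in|H|$ and a pencil $A$ of least degree on $\Gamma$. Then $A$ is base point free and $h^0(\Gamma,A)=2$. Since $\Gamma$ has genus $2p+2$, we obtain from (c) that $\deg(A)\leq p+2$, that is, $h^1(\Gamma,A)\geq p+1$. By (\ref{invariants}), the bundle $\E_A$ has rank $2$ and determinant $\OO_S(H)$, and the space $V:=H^0(S,\E_A)$ has dimension at least $p+3$. We set
$$E:=\E_A\otimes\OO_C.$$
As $H$ admits no decomposition, $\E_A$ is critical by Lemma \ref{filtration}. By Lemma \ref{count} and (\ref{restriction}), the wedge product of two independent elements of $V$ does not vanish identically on $C$. In particular, $V$ injects into $H^0(C,E)$.

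Let $B\subset E$ be a line subbundle. Any two sections of $B$ have zero wedge product, so $V\cap H^0(C,B)$ has dimension at most $1$. Hence $h^0(C,E/B)\geq p+2$, and (\ref{degree}) gives $\deg(E/B)\geq a+2p+2$. Since $\deg(E)=2a+2p+1$, we conclude that
$$\deg(B)\leq a-1<\mu(E).$$
Thus $E$ is stable. The same inequality, together with (\ref{degree}) for $k=2$, shows that $h^0(C,B)\leq 1$, so $E$ is a critical sheaf on $C$. Lemma \ref{count} now yields
$$2\bigl(h^0(C,E)-2\bigr)+1\leq h^0(C,\OO_C(H))=2p+3.$$
Therefore $p+3\leq\dim(V)\leq h^0(C,E)\leq p+3$.
\end{proof}

\section{Brill-Noether generality and the Clifford index}\label{clifford}

It remains to compute $\Cliff(C)$, which we do by applying Section \ref{tools} to line bundles on $C$ itself. In view of (\ref{sections}), the hypothesis $a\geq 2p+3$ says precisely that $h^0(S,H)\cdot h^0(S,F)\leq g$.

\begin{proposition}\label{bn}
Every line bundle $A$ on $C$ satisfies $h^0(C,A)\cdot h^1(C,A)\leq g$. Furthermore, $\Cliff(C)=a$.
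\end{proposition}

\begin{proof}
Write $r:=h^0(C,A)$ and $s:=h^1(C,A)$, and suppose that both are positive. Removing base points preserves $r$ and does not decrease $s$, so we may assume that $A$ is base point free. By Lemma \ref{lattice}, the filtration of $\E_A$ from Lemma \ref{filtration} has either one quotient, or two quotients whose first Chern classes are $H$ and $F$ in some order.

In the first case $\E_A$ is critical, and Lemma \ref{count} gives $rs+1\leq h^0(S,C)=g+1$.

In the second case, put $r_i:=\rk(\G_i)\geq 1$ and $s_i:=s(\G_i)\geq 1$. Then $r=r_1+r_2$, and $s\leq s_1+s_2$ by left exactness of $H^0$. Applying Lemma \ref{count} to $\G_1$ and $\G_2$, we find
$$rs\leq (r_1+r_2)(s_1+s_2)\leq (r_1s_1+1)(r_2s_2+1)\leq h^0(S,H)\cdot h^0(S,F)\leq g.$$
The second inequality holds because its two sides differ by $(r_1s_2-1)(r_2s_1-1)\geq 0$. This proves the first assertion.

Now let $A$ be any line bundle with $r,s\geq 2$. From $(r-2)(s-2)\geq 0$ we get $2(r+s)\leq rs+4\leq 2a+5$. Hence $r+s\leq a+2$ and
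$$\Cliff(A)=g+1-r-s\geq a.$$
Conversely, (c) provides a pencil of degree at most $a+2$ on $C$. It has $h^1\geq a\geq 2$ and Clifford index at most $a$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Property (i) was verified after Lemma \ref{lattice}, while (ii) and (iii) are Propositions \ref{bundle} and \ref{bn}. The bundle $E$ contributes to $\Cliff_2(C)$, because $h^0(C,E)\geq 4$ and $\mu(E)=a+p+\frac12\leq g-1$. Thus
$$\Cliff_2(C)\leq\gamma(E)=\Bigl(a+p+\frac12\Bigr)-(p+3)+2=a-\frac12<\Cliff(C),$$
as claimed. \hfill $\Box$

\end{document}
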